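\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{BASE POINT FREENESS OF THE THETA LINEAR SYSTEM ON MODULI OF
VECTOR BUNDLES OF DEGREE ONE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ample generator of the Picard group of the moduli space of
stable bundles of rank $r$, degree $d\equiv\pm1 \bmod r$ and fixed
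determinant on a smooth complex curve of genus at least two has no base
points. For $r\ge3$ the same holds for the theta line bundles on the moduli
space with varying determinant. This settles the effective base point
freeness problem in these degrees, where Popa had obtained the exponent
$r-1$. More generally, the $n$th power is free whenever
$nd\equiv\pm1\bmod r$. We obtain these results by computing the number of
homomorphisms from a general bundle to an arbitrary one, using the division
algebra attached to the generic bundle of integral slope.
\end{abstract}

Let $C$ be a smooth projective complex curve of genus $g\ge2$, let $U(r,d)$
be the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$,
and let $SU(r,d)$ be the subvariety of bundles with a given determinant. By
a theorem of Dr\'ezet and Narasimhan~\cite{DN}, the Picard group of
$SU(r,d)$ is generated by an ample line bundle $\LL$. It is the restriction
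of a theta line bundle $\theta$ on $U(r,d)$ (the definitions are recalled in
Section~4). The effective base point freeness problem asks which powers of
$\LL$ and of $\theta$ are globally generated. A survey can be found
in~\cite{Po2}.

Building on the work of Faltings~\cite{Fa}, Le Potier~\cite{LP} and
Hein~\cite{He} gave bounds that grow with the rank and the genus.
Popa~\cite{Po1} removed the dependence on the genus and raised the question
of the optimal bounds; see also~\cite{PR}, and~\cite{EP} for very ampleness.
Linear bounds are the subject of the recent preprint~\cite{LB}. The two
classical cases are degree $0$ and degree $\pm1$. In degree $0$, Raynaud's
examples~\cite{Ra} show that $|\LL|$ has base points in large rank. In degree
$\pm1$, Popa proved that $|\LL^p|$ is free for $p\ge r-1$, and Brivio and
Verra~\cite{BV} proved that $\LL$ is very ample when $r=2$. As far as we
know, no bound independent of the rank has been available.

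In this paper we show that in degree $\pm1$ the optimal exponent is $1$, for
every rank and every curve. For $r\ge3$ the bundle $\theta$ is already
globally generated on $U(r,\pm1)$ (Theorem~\ref{main}). In any other degree
prime to $r$ we obtain freeness of the $n$th power for
$nd\equiv\pm1\bmod r$. We do not decide whether the first power is free in
those degrees, and we do not treat very ampleness.

To show that a bundle $E$ is not a base point one has to find a bundle $F$,
of prescribed rank and determinant, with $\Hom(F,E)=0$. Write
$$
\chi(F,E)=\dim\Hom(F,E)-\dim\Ext^1(F,E).
$$
Every subbundle $S\subset E$ gives the lower bound
$\dim\Hom(F,E)\ge\chi(F,S)$. We prove that the best of these bounds is
attained when $F$ is general with given determinant, has rank
$k\ge\max(r,3)$, and has slope within $1/r$ of an integer
(Theorem~\ref{homs}). A theorem of Hirschowitz (see~\cite{RT}) gives the
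dimension of $\Hom(F,E)$ when both bundles are general. Here $E$ is
arbitrary.

The bounds of \cite{Po1} and \cite{PR} come from estimates for the dimension
of Quot schemes. Our argument uses instead the absence of a Poincar\'e
bundle in integral slope, which attaches a division algebra to the generic
bundle. We handle this algebra through weights, and change the degree by
elementary transformations, as King and Schofield~\cite{KS} do in their
proof of rationality. The idea of using division algebras to control the
rank of a matrix of linear forms is due to Ivanyos, Qiao and
Subrahmanyam~\cite{IQS}, and it underlies the linear bound of Derksen and
Makam~\cite{DM}. For $F$ of integral slope and unrestricted determinant, our
formula is the counterpart of that bound on a curve, and we claim no novelty
for this case.

In Section~1 we recall the division algebra and prove a lower bound for the
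rank of a short sum of tensor products (Lemma~\ref{rank}). In Section~2 we
compute the degree of a linear relation to show that independent operators
take independent values at a general vector (Proposition~\ref{indep}). In
Section~3 we combine the two to show that the subsheaf of $E$ generated by
the maps from a general $F$ does not move with $F$, and we deduce the formula
for $\dim\Hom(F,E)$. In Section~4 we apply it to the theta linear systems.

\section{The division algebra of the generic bundle}

Throughout, $\omega$ is the canonical bundle of $C$ and $F_y$ is the fiber
of a bundle $F$ at $y\in C$. We fix an integer $k\ge3$ and a line bundle
$\xi$ whose degree is divisible by $k$.

Let $\M$ be the stack of semistable bundles of rank $k$ whose determinant is
isomorphic to $\xi$. The isomorphism is not part of the data, so the
stabilizer of $F$ is its full automorphism group. Concretely,
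$\M=[R/GL(N)]$ for a smooth irreducible locally closed subvariety $R$ of a
Quot scheme, and a sheaf on $\M$ is a $GL(N)$-equivariant sheaf on $R$. Let
$M$ be the moduli space of the stable bundles in $\M$. It is smooth of
dimension $(k^2-1)(g-1)$, and its tangent space at $F$ is $H^1(\End_0F)$,
where $\End_0F$ is the sheaf of traceless endomorphisms. We put $K=\C(M)$.

\begin{definition}
A {\em space of weight $w$} is a vector bundle $X$ on a dense open substack
of the stable locus of $\M$, such that the scalar automorphism $t$ of $F$
acts on the fiber $X_F$ by $t^w$. Morphisms are maps of vector bundles
defined over a dense open substack. Spaces and morphisms are identified with
their restrictions to smaller dense open substacks.
\end{definition}

We often name a space by its fiber at $F$. For a fixed point $y$, a fixed
bundle $E$ and a fixed line bundle $L$, the spaces $F_y$ and
$\Hom(E,F\otimes L)$ have weight $1$, the space $\Hom(F,E)$ has weight $-1$,
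and $E_y$ and $H^0(\End F\otimes\omega)$ have weight $0$. We always shrink
the base so that such direct images are locally free and commute with base
change, and so that the finitely many morphisms in use have constant rank.
In particular we can form kernels, images, duals and tensor products.

A space of weight $0$ descends to an open subset of $M$, so it is the same
thing as a finite dimensional vector space over $K$. If $X$ and $Y$ have
equal weights, the morphisms $X\to Y$ therefore form the $K$-vector space
$X^*\otimes Y$, of dimension $\rk X\cdot\rk Y$. It follows that every
surjection $X\to Y$ splits, because $Y^*\otimes X\to Y^*\otimes Y$ is onto.

The following facts are known. We include the short proof.

\begin{proposition}[\cite{DN}, \cite{BBGN}, \cite{Ho}]\label{period}
Let $V=F_y$ for some $y\in C$.
\begin{itemize}
\item[1)] If $X$ has weight $w$, then $k$ divides $w\rk X$.
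\item[2)] The endomorphisms of $V$ form a central division algebra $D$ of
dimension $k^2$ over $K$.
\item[3)] A space of weight $1$ is a direct sum of copies of $V$, and a
space of weight $-1$ is a direct sum of copies of $V^*$.
\end{itemize}
\end{proposition}

\begin{proof}
The line bundle $\det X$ has weight $w\rk X$. It extends to a line bundle on
the smooth stack $\M$: take the double dual of a coherent extension. Since
$\M$ is connected, the scalars act with the same weight at every point.
Choose $L$ with $L^k\simeq\xi$. The automorphism group of $L^{\oplus k}$ is
$GL(k)$, and it acts on the fiber of the line bundle by a power of the
determinant. This proves 1).

By 1), the space $V$ of rank $k$ has no proper nonzero subspace. So $D$ is a
division algebra, and it is central because its fibers $\End(F_y)$ are
matrix algebras. If $X$ has weight $1$, the evaluation
$(V^*\otimes X)\otimes V\to X$ presents $X$ as a quotient of a direct sum of
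copies of the simple object $V$. Hence $X$ is such a sum. The statement for
weight $-1$ follows by duality.
\end{proof}

The proof of the next lemma is a density argument of the kind used for
generalized polynomial identities~\cite{Am}.

\begin{lemma}\label{rank}
Let $a_1,\dots,a_r:X\to Y$ be morphisms of spaces of weight $1$, and let
$b_1,\dots,b_r:X'\to Y'$ be morphisms of spaces of weight $-1$. If
$$
T=\sum_{i=1}^r a_i\otimes b_i:\ X\otimes X'\longrightarrow Y\otimes Y'
$$
is not zero, then $r\cdot\rk T\ge k^2$.
\end{lemma}

\begin{proof}
Decompose the four spaces as in Proposition~\ref{period} and replace $T$ by
a nonzero block. Then $X=Y=V$ and $X'=Y'=V^*$. We may also assume that the
number of terms is minimal. The $a_i\in D$ are then linearly independent over
$K$, and $b_1$ is nonzero, hence invertible.

The vectors $(a_1x,\dots,a_rx)$, $x\in D$, span $D^r$ as a left vector space
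over $D$. Otherwise there would be $e_1,\dots,e_r\in D$, not all zero, with
$\sum a_ixe_i=0$ for all $x$. Since $D\otimes_KD^{\rm op}\to\End_K(D)$ is an
isomorphism, this would mean $\sum a_i\otimes e_i=0$, contrary to the
independence of the $a_i$.

Choose $r$ of these vectors, given by $x_1,\dots,x_r$, that form a basis.
There are $c_1,\dots,c_r\in D$ with $\sum_lc_la_ix_l=\delta_{i1}$ for all
$i$, and so
$$
\sum_{l=1}^r(c_l\otimes1)\,T\,(x_l\otimes1)=1\otimes b_1 .
$$
The left side has rank at most $r\cdot\rk T$ and the right side has rank
$k^2$.
\end{proof}

\section{The degree of a linear relation}

Linearly independent operators between vector spaces may take dependent
values at every vector; see~\cite{Am} and~\cite{BK}. For at most $k$
morphisms between spaces of weight $1$ this cannot happen. A relation among
the values would have degree less than $k$, while Proposition~\ref{period}
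forces its degree to be a multiple of $k$.

\begin{proposition}\label{indep}
Let $W$ and $X$ have weight $1$, and let $\lambda_1,\dots,\lambda_n:W\to X$
be linearly independent over $K$, with $n\le k$. Then for general $F$ and
general $v\in W_F$ the vectors $\lambda_1(v),\dots,\lambda_n(v)\in X_F$ are
linearly independent.
\end{proposition}

\begin{proof}
Take a counterexample with $n$ minimal. For general $F$, the matrix of linear
forms $(\lambda_1(v),\dots,\lambda_n(v))$ on $W_F$ then has generic rank
$n-1$. The polynomial relations
$$
p_1(v)\lambda_1(v)+\dots+p_n(v)\lambda_n(v)=0
$$
are therefore the multiples of a single relation, whose coefficients have no
common factor and are homogeneous of the same degree. Cramer's rule gives a
nonzero relation of degree $n-1$.

The relations of degree $c$ form the kernel of a morphism
$$
(S^cW^*)^{\oplus n}\longrightarrow S^{c+1}W^*\otimes X
$$
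of spaces of weight $-c$. Let $c$ be the least degree for which this kernel
is nonzero. We have just seen that $c\le n-1<k$ and that the kernel has rank
one. By Proposition~\ref{period}, $k$ divides $c$, so $c=0$. But in degree
$0$ the kernel consists of the $K$-linear relations among the $\lambda_i$, a
contradiction.
\end{proof}

\begin{corollary}\label{decomp}
Let $W$ have weight $1$ and $H$ have weight $-1$, and let
$e:W\otimes H\to I$ be a surjection onto a space of rank $s<k$. Then for
general $F$ the kernel of $e_F$ is spanned by the decomposable tensors
$v\otimes f$ that it contains.
\end{corollary}

\begin{proof}
Regard $A=I^*$ as a subspace of $W^*\otimes H^*$, and choose a basis
$\lambda_1,\dots,\lambda_s:W\to H^*$ of $A$ over $K$. Let $A'$ be the kernel
of the morphism of spaces of weight $0$
$$
W^*\otimes H^*\longrightarrow S^{s+1}W^*\otimes\wedge^{s+1}H^*,\qquad
\lambda\longmapsto
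\lambda_1(v)\wedge\dots\wedge\lambda_s(v)\wedge\lambda(v).
$$
Since $s+1\le k$, Proposition~\ref{indep} gives $A'=A$. Hence $A'_F=A_F$ for
general $F$.

Suppose that $\lambda\in W_F^*\otimes H_F^*$ vanishes on the decomposable
tensors in $\ker e_F$. For each $v$, the form $\lambda(v)$ then vanishes on
the common kernel of $\lambda_1(v),\dots,\lambda_s(v)$, so it is a linear
combination of these forms. Thus $\lambda\in A'_F=A_F$, which means that
$\lambda$ vanishes on all of $\ker e_F$.
\end{proof}

\section{Maps from a general bundle}

In this section $E$ is an arbitrary vector bundle on $C$ of rank $r\le k$.
Serre duality pairs $H^0(\End F\otimes\omega)$ with $H^1(\End F)$. The
annihilator of the tangent space $H^1(\End_0F)$ of $M$ consists of the
scalars $\alpha\cdot{\rm id}$, $\alpha\in H^0(\omega)$. We first show that a
nonzero scalar does not factor through $E$.

\begin{lemma}\label{scalar}
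Fix $y\in C$ and let $F\in M$ be general. If $f:F\to E$ and
$\phi:E\to F\otimes\omega(y)$ satisfy $\phi f=\alpha\cdot{\rm id}$ with
$\alpha\in H^0(\omega)$, then $\alpha=0$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\ne0$. Then $f$ is injective, $r=k$, and, identifying $F$
with its image, we have
$$
E(-\Delta)\subset F\subset E,\qquad \Delta={\rm div}(\alpha)+y .
$$
We count the subsheaves of this kind. The divisor
$\Delta=x_1+\dots+x_{2g-1}$ depends on $g-1$ parameters. Put
$G_i=F+E(-x_1-\dots-x_i)$, so that $G_0=E$ and $G_{2g-1}=F$. Since
$G_{i-1}(-x_i)\subset G_i\subset G_{i-1}$, the sheaf $G_i$ is determined by a
subspace of the fiber of $G_{i-1}$ at $x_i$, and this subspace depends on at
most $k^2/4$ parameters. For $k\ge3$ and $g\ge2$ we have
$(g-1)(k^2/2-2)>k^2/4$, that is,
$$
g-1+(2g-1)\frac{k^2}{4}<(k^2-1)(g-1)=\dim M .
$$
So a general $F$ does not occur.
\end{proof}

For $y\in C$ let $I_y(F)\subset E_y$ be the image of the evaluation map
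$$
e:F_y\otimes\Hom(F,E)\longrightarrow E_y,\qquad v\otimes f\longmapsto f(y)v.
$$
The next proposition is the main step of the paper.

\begin{proposition}\label{constant}
For each $y\in C$, the subspace $I_y(F)$ is the same for all $F$ in a dense
open subset of $M$.
\end{proposition}

\begin{proof}
Let $H=\Hom(F,E)$, a space of weight $-1$. Let $I$ be the image of
$e:F_y\otimes H\to E_y$ and let $s$ be its rank. If $s=k$, then $I=E_y$ and
we are done, so assume $s<k$. The subspaces $I_y(F)$ define a morphism
$\sigma$ from an open subset of $M$ to ${\rm Grass}(s,E_y)$. We have to show
that its differential is zero.

Let $\nu$ be a $K$-linear form on $E_y\otimes K$ that vanishes on $I$. In the
exact sequence
$$
\Hom(E,F\otimes\omega(y))\xrightarrow{\ {\rm Res}_y\ }\Hom(E_y,F_y)
\longrightarrow H^1(E^*\otimes F\otimes\omega)=H^*
$$
the second map is the transpose of evaluation at $y$. For $v\in F_y$ it sends
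$v\otimes\nu$ to the form $f\mapsto\nu(f(y)v)$, which is zero. Since
surjections split, there is a morphism of spaces of weight $1$
$$
F_y\longrightarrow\Hom(E,F\otimes\omega(y)),\qquad v\longmapsto\phi_v,
\qquad\mbox{with}\quad{\rm Res}_y\,\phi_v=v\otimes\nu .
$$
For $f\in H$ the composite $\phi_vf$ has no pole at $y$. We thus obtain a
morphism
$$
T:F_y\otimes H\longrightarrow H^0(\End F\otimes\omega),\qquad
T(v\otimes f)=\phi_vf .
$$

We claim that, for $F$ general, $x\in F_y\otimes H$ and
$\eta\in H^1(\End_0F)$,
\begin{equation}\label{deriv}
\langle T(x),\eta\rangle=\pm\,\nu\bigl(d\sigma(\eta)(e(x))\bigr),
\end{equation}
where $d\sigma(\eta)\in\Hom(I,E_y/I)$ and the sign depends only on
conventions. It is enough to check this for $x=v\otimes f$. Cover $C$ by two
affine open sets, with $y\in U_0$ and $y\notin U_1$, and represent $\eta$ by
a section on $U_0\cap U_1$. Because $H$ is locally free and commutes with
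base change, $f$ extends to the first order deformation of $F$ given by
$\eta$. The extension has the form $f+\varepsilon f_i$ on $U_i$, with
$f_1-f_0=f\eta$. The vector $f(y)v$ deforms to $f(y)v+\varepsilon f_0(y)v$,
so $d\sigma(\eta)$ sends $f(y)v$ to the class of $f_0(y)v$. On the other
hand, $\langle\phi_vf,\eta\rangle$ is the class in $H^1(\omega)=\C$ of the
cocycle $\tr(\phi_vf_1)-\tr(\phi_vf_0)$. The first term is regular on $U_1$,
and the only possible pole of the second on $U_0$ is $y$. The class is
therefore $\pm{\rm Res}_y\tr(\phi_vf_0)=\pm\nu(f_0(y)v)$. This
proves~(\ref{deriv}).

If $v\otimes f\in\ker e$, then (\ref{deriv}) shows that $\phi_vf$ is a
scalar, and Lemma~\ref{scalar} shows that it is zero. By
Corollary~\ref{decomp}, $T$ vanishes on all of $\ker e$. Hence
\begin{equation}\label{small}
\rk T\le s .
\end{equation}

Now fix a point $z\ne y$, a trivialization of $\omega_z$, and a basis
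$u_1,\dots,u_r$ of $E_z$ with dual basis $u_1^*,\dots,u_r^*$. Composing $T$
with evaluation at $z$ gives
$$
T_z:F_y\otimes H\longrightarrow F_z\otimes F_z^*,\qquad
T_z(v\otimes f)=\sum_{i=1}^r\phi_v(z)u_i\otimes u_i^*f(z).
$$
This is a sum of $r$ tensor products of morphisms $F_y\to F_z$ and
$H\to F_z^*$. By (\ref{small}) we have $r\cdot\rk T_z\le rs<k^2$, so $T_z=0$
by Lemma~\ref{rank}. Apply this to $2g-1$ distinct points $z$. Since $F$ is
stable, a section of $\End F\otimes\omega$ that vanishes at all of them is
zero. Hence $T=0$.

By (\ref{deriv}) we get $\nu\circ d\sigma(\eta)=0$ for all $\eta$. Letting
$\nu$ run through a basis of the annihilator of $I$, we conclude that
$d\sigma=0$.
\end{proof}

\begin{proposition}\label{sub}
There is a subbundle $S\subset E$ with the following properties.
\begin{itemize}
\item[1)] $\Hom(F,S)=\Hom(F,E)$ for general $F\in M$.
\item[2)] $\Ext^1(F,S)=0$ for general $F\in M$.
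\item[3)] For each $y\in C$, the map $F_y\otimes\Hom(F,S)\to S_y$ is onto for
general $F\in M$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $M^0\subset M$ be the open set where $\dim\Hom(F,E)$ is minimal, and let
$\Omega\subset C\times M^0$ be the open set where $\dim I_y(F)$ is maximal.
By Proposition~\ref{constant} and continuity, $I_y(F)$ depends only on $y$
for $(y,F)\in\Omega$. For $F$ in the projection of $\Omega$, let $S_F$ be the
saturation of the image of $\Hom(F,E)\otimes F\to E$. Any two of these
subbundles have the same fiber at all but finitely many points, so they are
equal. Their common value $S$ satisfies 1). We may assume $S\ne0$.

Let $S'\subset S$ be any subsheaf with $\Hom(F,S')=\Hom(F,S)$ for general
$F$. It has the same rank as $S$, and the maps from a general $F$ generate it
generically. Take $f:F\to S'$ and $\psi:S'\to F\otimes\omega$. As $F$ is
general, $f$ extends along every $\eta\in H^1(\End_0F)$. So $f\eta=0$ in
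$\Ext^1(F,S')$, and $\langle\psi f,\eta\rangle=0$. Thus $\psi f$ is a scalar,
and it is zero by Lemma~\ref{scalar} applied to $S'$. Since this holds for
all $f$, we get $\psi=0$. By Serre duality,
$$
\Ext^1(F,S')=0\qquad\mbox{and}\qquad\chi(F,S')=\dim\Hom(F,E).
$$
For $S'=S$ this gives 2). For any $S'$ it gives $\chi(F,S')=\chi(F,S)$, and
hence $S'=S$.

Finally, apply Proposition~\ref{constant} to the bundle $S$ and the point
$y$. Let $I\subset S_y$ be the resulting subspace and let $S'$ be the kernel
of $S\to S_y/I$. All maps from a general $F$ to $S$ factor through $S'$. So
$S'=S$, which is 3).
\end{proof}

We now leave the integral slopes.

\begin{theorem}\label{homs}
Let $E$ be any vector bundle of rank $r\ge1$ and let $k\ge\max(r,3)$. Let
$\Lambda$ be a line bundle with $\deg\Lambda\equiv j\bmod k$, where
$|j|\,r\le k$. Then a general stable bundle $F$ of rank $k$ and determinant
$\Lambda$ satisfies
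\begin{equation}\label{formula}
\dim\Hom(F,E)=\max_{S\subset E}\chi(F,S),
\end{equation}
the maximum being taken over all subbundles, including $0$ and $E$.
\end{theorem}

\begin{proof}
For all $F$ and $S$ we have $\dim\Hom(F,E)\ge\dim\Hom(F,S)\ge\chi(F,S)$. The
stack of all bundles of rank $k$ and determinant $\Lambda$ is irreducible. By
semicontinuity it is therefore enough to find one such $F$, stable or not,
and one $S$, with $\dim\Hom(F,E)=\chi(F,S)$.

Assume first that $j\ge0$. Fix $y\in C$ and take $\xi=\Lambda(-jy)$. Let $S$
be the subbundle of Proposition~\ref{sub} and let $s$ be its rank. We write
$G$ for the general bundle in $M$, and $H=\Hom(G,E)=\Hom(G,S)$. This space has
rank $\chi(G,S)$. A basis $\nu_1,\dots,\nu_s$ of $S_y^*$ defines morphisms of
spaces of weight $1$
$$
\lambda_i:G_y\longrightarrow H^*,\qquad\lambda_i(v)(f)=\nu_i(f(y)v).
$$
They are linearly independent over $K$ by part 3) of Proposition~\ref{sub}.
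Composing them with the $j$ projections $G_y^{\oplus j}\to G_y$, we obtain
$js\le k$ independent morphisms $G_y^{\oplus j}\to H^*$. By
Proposition~\ref{indep}, for general $G$ and general $v_1,\dots,v_j\in G_y$
the map
\begin{equation}\label{ev}
\Hom(G,E)\longrightarrow S_y^{\oplus j},\qquad
f\longmapsto(f(y)v_1,\dots,f(y)v_j)
\end{equation}
is onto. The $v_l$ are independent, since $j\le k$.

Let $F\supset G$ be the sheaf of sections of $G(y)$ whose polar part lies in
the span of $v_1,\dots,v_j$. Its determinant is $\Lambda$. A map $G\to E$
extends to $F$ exactly when it lies in the kernel of~(\ref{ev}). Therefore
$$
\dim\Hom(F,E)=\chi(G,S)-js=\chi(F,S).
$$

If $j<0$, apply the case just proved to $E^*$ and to
$F'=F^*\otimes\omega^{-1}$, whose degree is congruent to $-j$. By Serre
duality $\Hom(F',E^*)=\Ext^1(F,E)^*$, and $\chi(F',Q^*)=-\chi(F,Q)$ for every
bundle $Q$. So for general $F$ there is a quotient bundle $Q=E/S$ with
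$\dim\Ext^1(F,E)=-\chi(F,Q)$. Then
$\dim\Hom(F,E)=\chi(F,E)-\chi(F,Q)=\chi(F,S)$.
\end{proof}

\begin{corollary}\label{orth}
Let $E$ be semistable of rank $r\ge3$ and degree $d\equiv\pm1\bmod r$. For
every line bundle $\Lambda$ of degree $r(g-1)-d$ there is a bundle $F$ of
rank $r$ and determinant $\Lambda$ with $H^0(E\otimes F)=0$.
\end{corollary}

\begin{proof}
We have $\chi(E\otimes F)=0$, so semistability gives $\chi(S\otimes F)\le0$
for every subbundle $S\subset E$. Apply Theorem~\ref{homs} to $F^*$, with
$k=r$ and $j=\pm1$.
\end{proof}

\begin{remark}
The corollary is false for $r=2$, so the assumption $k\ge3$ is needed. If
$\det E\otimes\det F=\omega$, then $E\otimes F$ carries a nondegenerate
quadratic form with values in $\omega$. By Mumford's theorem~\cite{Mu}, the
parity of $h^0(E\otimes F)$ is constant in families. Deforming $E$ to a sum
of line bundles $A\oplus B$ with the same determinant, we get
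$h^0(A\otimes F)+h^1(A\otimes F)$, which has the parity of $\deg E$. Thus
$H^0(E\otimes F)\ne0$ for all $F$ with this determinant.
\end{remark}

\section{Base points of the theta linear systems}

We first state the problem precisely, following~\cite{DN}
and~\cite[Section~3]{Po2}. Let $r\ge2$ and $d$ be coprime. Then $U(r,d)$ is a
smooth projective variety and there is a Poincar\'e bundle $\mathcal{E}$ on
$C\times U(r,d)$. Let $p$ and $q$ be the projections to $C$ and to $U(r,d)$.
For a bundle $F$ on $C$ of slope $g-1-d/r$, the line bundle
$$
\theta(F)=\bigl(\det Rq_*(\mathcal{E}\otimes p^*F)\bigr)^{-1}
$$
has a canonical section $s_F$, and
\begin{equation}\label{zero}
s_F(E)\ne0\quad\mbox{if and only if}\quad H^0(E\otimes F)=0 .
\end{equation}
Up to isomorphism $\theta(F)$ depends only on the rank and the determinant of
$F$, and $\theta(F\oplus F')\simeq\theta(F)\otimes\theta(F')$.

For a line bundle $\Lambda$ of degree $r(g-1)-d$, the {\em theta line bundle}
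$\theta_\Lambda$ is $\theta(F)$ for any $F$ of rank $r$ and determinant
$\Lambda$. It is ample, and its restriction to $SU(r,d)$ is the generator
$\LL$ of the Picard group. A bundle $F$ of rank $nr$ and determinant
$\Lambda^n$ gives a section $s_F$ of $\theta_\Lambda^n$. The problem is to
find the $n$ for which $\theta_\Lambda^n$ and $\LL^n$ are globally generated.

\begin{theorem}\label{main}
Let $d\equiv\pm1\bmod r$.
\begin{itemize}
\item[1)] If $r\ge3$, every theta line bundle $\theta_\Lambda$ on $U(r,d)$ is
globally generated.
\item[2)] For every $r\ge2$ the linear system $|\LL|$ on $SU(r,d)$ is base
point free. In particular every ample line bundle on $SU(r,d)$ is globally
generated, and the theta map $SU(r,d)\to|\LL|^*$ is a finite morphism.
\end{itemize}
\end{theorem}

\begin{proof}
Let $r\ge3$ and $E\in U(r,d)$. Corollary~\ref{orth} provides a bundle $F$ of
rank $r$ and determinant $\Lambda$ with $H^0(E\otimes F)=0$. By (\ref{zero}),
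$s_F$ is a section of $\theta_\Lambda$ that does not vanish at $E$. This
proves 1), and by restriction $\LL$ is globally generated. For $r=2$ the
bundle $\LL$ is very ample by~\cite{BV}. The last two assertions hold because
$\LL$ is ample and generates the Picard group.
\end{proof}

Since Corollary~\ref{orth} holds on every curve, we can reach the other
degrees by passing to a cover.

\begin{corollary}\label{cover}
Let $r\ge3$, and let $n$ be a positive integer with $nd\equiv\pm1\bmod r$.
Then $\theta_\Lambda^n$ is globally generated on $U(r,d)$, and $\LL^n$ is
globally generated on $SU(r,d)$.
\end{corollary}

\begin{proof}
Let $\pi:C'\to C$ be a connected \'etale cover of degree $n$. Its genus $g'$
satisfies $g'-1=n(g-1)$. For $E\in U(r,d)$ the bundle $\pi^*E$ is semistable
of rank $r$ and degree $nd\equiv\pm1\bmod r$. The norm map is surjective, so
there is a line bundle $\Lambda'$ on $C'$ with
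$$
{\rm Nm}(\Lambda')\otimes(\det\pi_*\mathcal{O}_{C'})^r\simeq\Lambda^n .
$$
Its degree is $r(g'-1)-nd$. By Corollary~\ref{orth} there is a bundle $F'$ on
$C'$ of rank $r$ and determinant $\Lambda'$ with $H^0(\pi^*E\otimes F')=0$.
Then $F=\pi_*F'$ has rank $nr$ and determinant $\Lambda^n$, and
$H^0(E\otimes F)=0$ by the projection formula. Hence $s_F(E)\ne0$.
\end{proof}

For every $d$ prime to $r$ there is such an $n$ smaller than $r/2$. For
example, $|\LL^2|$ is base point free on $SU(2a+1,a)$ for all $a\ge1$. In
ranks $3$, $4$ and $6$, Theorem~\ref{main} itself covers all degrees prime to
the rank.

\end{document}
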